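# A short proof of the sharp-interface limit for higher-order non-local phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solci proved that one-dimensional double-well energies, perturbed by a Sobolev seminorm of any order $r>\frac12$, Γ-converge to a multiple of the number of jumps. We give a short proof that treats all orders at once. We blow up at a minimum point of a tilted primitive of the competitor, which forces the limit to connect the two wells. This one step gives both compactness and the sharp lower bound. The recovery sequence is a sum of translated optimal profiles. No interpolation inequalities or cut-off functions are used. In a separate final section we remove the assumption that the wells are quadratic.

## 1. Introduction

### The theorem

Fix $r=k+s>\frac12$, where $k\ge0$ is an integer and $s\in[0,1)$. For an open interval $J$ set

$$
[v]_J^2=\iint_{J\times J}\frac{|v^{(k)}(x)-v^{(k)}(y)|^2}{|x-y|^{1+2s}}\,dx\,dy\quad(s>0),\qquad
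[v]_J^2=\int_J|v^{(k)}|^2\,dx\quad(s=0).
$$

The Hilbert space $H^r(J)$ has squared norm $\|v\|_{H^k(J)}^2+[v]_J^2$.

Let $W:\mathbb R\to[0,\infty)$ be continuous and vanish exactly at $\pm1$. The hypotheses of [13] are that, for some $\alpha,\beta,\gamma,\eta>0$,

$$
W(z)\ge\alpha\min\{(|z|-1)^2,\beta\}\quad\text{for all }z,\tag{H1}
$$

$$
W(z)\le\gamma(|z|-1)^2\quad\text{if }\big||z|-1\big|\le\eta.\tag{H2}
$$

Define

$$
F_\varepsilon(u;J)=\frac1\varepsilon\int_JW(u)\,dx+\varepsilon^{2r-1}[u]_J^2,\qquad E(v;J)=F_1(v;J).
$$

A *profile* is a function $v\in H^r_{\rm loc}(\mathbb R)$ with $v(t)\to\pm1$ as $t\to\pm\infty$. Put

$$
m=\inf\{E(v;\mathbb R): v\text{ is a profile}\}.
$$

Fix a bounded open interval $I$. Let $F_\varepsilon(u)=F_\varepsilon(u;I)$ for $u\in H^r(I)$. Let $F(u)=m\,\#S(u)$ for $u\in BV(I;\{-1,1\})$, where $S(u)$ is the jump set. Both functionals equal $+\infty$ on all other measurable functions.

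**Theorem 1** (Solci [13]). *Assume (H1) and (H2). Then $0<m<\infty$, and the following hold for every sequence $\varepsilon_n\to0^+$.*

*(i) If $\sup_nF_{\varepsilon_n}(u_n)<\infty$, a subsequence of $(u_n)$ converges in measure to some $u\in BV(I;\{-1,1\})$. If also $W(z)\ge c_1|z|^p-c_2$ with $c_1>0$ and $p\ge1$, the convergence holds in $L^p(I)$.*

*(ii) If $u_n\to u$ in measure, then $\liminf_nF_{\varepsilon_n}(u_n)\ge F(u)$.*

*(iii) For every $u\in BV(I;\{-1,1\})$ there are $u_n\to u$ in $L^2(I)$ with $\limsup_nF_{\varepsilon_n}(u_n)\le F(u)$.*

*In particular, $F_\varepsilon$ Γ-converges to $F$ both in measure and in $L^1(I)$.*

This is the main theorem of [13] together with its companion compactness theorem. A constant $\lambda>0$ in front of the seminorm, such as the normalization $s(1-s)2^{s-1}$ used there, is covered by applying the theorem to $W/\lambda$. The dependence of $m$ on $r$ is a separate question, which we do not discuss.

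### Previous work

The case $r=1$ is due to Modica and Mortola [8], the case $r=2$ to Fonseca and Mantegazza [7], and the other integer orders to Brusca, Donati and Solci [3]. For $\frac12<r<1$ see Savin and Valdinoci [12] and Palatucci and Vincini [10]. Optimal profiles in that range are studied in [9].

The general case is due to Solci [13]. Her proof has four parts.

1. Fractional interpolation inequalities and an iterated use of Rolle's theorem produce points where the derivatives are controlled.
2. A case analysis then bounds the number of transitions.
3. Each transition is cut off to equal $\pm1$ outside a bounded interval. The non-local errors are estimated region by region, and this also identifies $m$ with an auxiliary infimum over such truncated profiles.
4. Truncated profiles are glued together and their interactions are estimated.

Braides [1] gives a condensed account of this proof and refers to [13] for the cut-off computations. Caragiulo, Scalabrino and Voglino [4] treat oscillating coefficients. They rework the cut-off step and import compactness from [13]. Braides and Picerni [2] treat higher dimensions. They obtain compactness from [13] by slicing, and prove new interpolation and modification theorems under stronger assumptions on $W$. To my knowledge, every previous proof for general $r$ uses interpolation estimates and a modification of the competitors.

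### What is new

The main contribution is the proof of Theorem 1 in Sections 2–5, which needs none of the four steps above.

The difficulty in a blow-up proof is the choice of centre. A blow-up at a zero of $u_n$, for example, may converge to a bump with the same limit at both ends. We centre at a minimum point of

$$
x\mapsto\theta|x|+\int_0^xT(u_n),\qquad T(z)=\max\{-1,\min\{z,1\}\},
$$

for a suitable $\theta<1$. Minimality is an inequality that passes to the limit and forces the limit to be a profile. So the competitors never have to be modified. The choice requires only weak convergence of $T(u_n)$, and therefore proves compactness as well. The same device shows that $m$ is attained, which gives $m>0$ at once.

Until the upper bound, we use only the following consequence of (H1):

$$
\inf_{|z|\ge2}W(z)>0.\tag{H0}
$$

One extra lemma, in Section 6, then gives a stronger result.

**Theorem 2.** *Let $W\ge0$ be continuous, vanish exactly at $\pm1$, and satisfy (H0). Then all conclusions of Theorem 1 hold, and the infimum $m$ is attained.*

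Solci remarks that her method adapts to wells behaving like $||z|-1|^q$ with $q>1$. Theorem 2 assumes no rate at the wells, and to my knowledge it is new for general $r$.

Several ingredients are classical. Working modulo polynomials goes back to Deny and Lions [5]. Bounding a polynomial through separated nodes is the elementary argument for Remez-type inequalities. Selecting a point by extremizing a primitive is the idea of Riesz's rising sun lemma [11]. A sum of translated profiles is the usual multi-kink ansatz.

## 2. Preliminaries

The proof of Theorem 1 uses two textbook facts about Sobolev spaces on a bounded interval $J$.

* **Poincaré's inequality.** If $w\in H^1(J)$ has mean zero, then $\|w\|_{L^2(J)}\le|J|\,\|w'\|_{L^2(J)}$.
* **The embedding $H^r(J)\subset C(\bar J)$ is compact.** This follows from the Arzelà–Ascoli theorem and the continuous embeddings $H^1\subset C^{0,1/2}$ and, for $\frac12<s<1$, $H^s\subset C^{0,s-1/2}$ [6, Theorem 8.2].

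We always use continuous representatives. The energy is invariant under translations and reflections of the variable. It is superadditive: $\sum_iF_\varepsilon(u;J_i)\le F_\varepsilon(u;J)$ for disjoint intervals $J_i\subset J$. A change of variables gives

$$
F_\varepsilon(u;J)=E\big(u(x_0+\varepsilon\,\cdot);\,(J-x_0)/\varepsilon\big),\tag{1}
$$

and this identity holds for each of the two terms separately.

For $J$ bounded and $v\in H^r(J)$, there is a polynomial $P$ of degree at most $k$ with

$$
\|v-P\|_{H^r(J)}+\sup_J|v-P|\le C_J[v]_J.\tag{2}
$$

Indeed, choose $P$ so that $w=v-P$ and its first $k$ derivatives have mean zero on $J$. Then $[w]_J\le[v]_J$, and

$$
\int_J|w^{(k)}|^2=\frac1{2|J|}\iint_{J\times J}|w^{(k)}(x)-w^{(k)}(y)|^2\,dx\,dy\le|J|^{2s}[w]_J^2.
$$

Now apply Poincaré's inequality $k$ times, and then the embedding.

## 3. Limits on the line

We say that open intervals $J_n$ *exhaust* $\mathbb R$ if every compact set lies in $J_n$ for all large $n$. The choice $J_n=\mathbb R$ is allowed.

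**Lemma 3.** *Assume (H0). Let $J_n$ exhaust $\mathbb R$, and let $v_n\in H^r_{\rm loc}(J_n)$ satisfy $\sup_nE(v_n;J_n)<\infty$.*

*(a) A subsequence converges locally uniformly to some $v\in H^r_{\rm loc}(\mathbb R)$ with $E(v;\mathbb R)\le\liminf_nE(v_n;J_n)$.*

*(b) The limits $v(-\infty)$ and $v(+\infty)$ exist and belong to $\{-1,1\}$.*

*(c) The function $v$ is a profile if, for some $\theta\in[0,1)$ and all large $n$,*

$$
\int_0^tT(v_n)\ge-\theta|t|\qquad\text{for all }t\in J_n.\tag{3}
$$

*Proof.* (a) Pass to a subsequence along which the energies tend to their lower limit. By (H0), the sets $\{|v_n|\ge2\}$ have measure less than some $L$ independent of $n$. Hence, for large $n$, there are points

$$
t_{n,j}\in[2jL,(2j+1)L]\quad\text{with}\quad|v_n(t_{n,j})|<2,\qquad j=0,\dots,k.
$$

Let $J$ be any bounded open interval containing $[0,(2k+1)L]$. For large $n$, let $P_n$ be the polynomial given by (2) for $v_n$ on $J$. Then $v_n-P_n$ is bounded in $H^r(J)$ and in $C(\bar J)$, so the values $P_n(t_{n,j})$ are bounded. The $k+1$ nodes lie in $J$ and are at least $L$ apart, so Lagrange's formula bounds the coefficients of $P_n$. Thus $v_n$ is bounded in $H^r(J)$.

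By a diagonal argument, a subsequence converges to some $v$, weakly in $H^r(J)$ and uniformly on $J$, for every bounded $J$. Since $[\,\cdot\,]_J$ is weakly lower semicontinuous, $E(v;J)\le\lim_nE(v_n;J_n)$. Let $J$ increase to $\mathbb R$.

(b) Let $|t_n|\to\infty$. By (a), a subsequence of the translates $v(t_n+\cdot)$ converges locally uniformly to a continuous function $w$. Since $W(v)$ is integrable,

$$
\int_{-1}^1W(w)=\lim_n\int_{t_n-1}^{t_n+1}W(v)=0.
$$

So $|v(t_n)|\to|w(0)|=1$ along this subsequence. As $(t_n)$ was arbitrary, $|v(t)|\to1$ when $|t|\to\infty$. By continuity, $v$ has constant sign near each end of $\mathbb R$.

(c) Passing to the limit in (3) gives $\int_0^tT(v)\ge-\theta|t|$ for all $t\in\mathbb R$. Divide by $|t|$ and let $t\to\pm\infty$. This gives $\pm v(\pm\infty)\ge-\theta>-1$. By (b), $v(\pm\infty)=\pm1$. ∎

**Corollary 4.** *Under (H0), the infimum $m$ is attained and $0<m<\infty$.*

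*Proof.* A smooth $v$ equal to $\operatorname{sgn}$ outside $[-1,1]$ has finite energy. This is clear for $s=0$. For $s>0$, the quantity $\int_{\mathbb R}|v^{(k)}(x+h)-v^{(k)}(x)|^2dx$ is $O(h^2)$ for $|h|\le1$. For $|h|\ge1$ it is $O(1)$ if $k\ge1$, and $O(|h|)$ if $k=0$, in which case $s>\frac12$. It is therefore integrable against $|h|^{-1-2s}$. So $m<\infty$.

Let $(v_n)$ be a minimizing sequence of profiles. The function $t\mapsto\int_0^tT(v_n)$ tends to $+\infty$ as $|t|\to\infty$, so it has a minimum point. Translate $v_n$ so that this point is $0$. Then (3) holds with $\theta=0$, and Lemma 3 gives a profile $v$ with $E(v;\mathbb R)=m$. Since $v$ is continuous and vanishes somewhere, $m\ge\int W(v)>0$. ∎

## 4. Compactness and the lower bound

**Proposition 5.** *Assume (H0). Let $J$ be a bounded open interval, $\varepsilon_n\to0^+$ and $u_n\in H^r(J)$. Suppose that $T(u_n)\rightharpoonup u$ weakly in $L^2(J)$, where $u$ is neither the constant $1$ nor the constant $-1$. Then*

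$$
\liminf_nF_{\varepsilon_n}(u_n;J)\ge m.
$$

*Proof.* We may assume that the lower limit is a finite limit and that $J=(-\rho,\rho)$. Let $\mu_-$ and $\mu_+$ be the means of $u$ on $(-\rho,0)$ and $(0,\rho)$. After reflecting the variable if necessary, $\mu_-\le\mu_+$.

Since $|u|\le1$, the equality $\mu_-=1$ would force $u\equiv1$, and $\mu_+=-1$ would force $u\equiv-1$. So we can choose $\theta\in(0,1)$ with $\mu_-<\theta$ and $\mu_+>-\theta$. Let $x_n$ be a minimum point on $[-\rho,\rho]$ of

$$
\Phi_n(x)=\theta|x|+\int_0^xT(u_n).
$$

The functions $\Phi_n$ are $2$-Lipschitz, and

$$
\Phi_n(x_n)\le\Phi_n(0)=0,\qquad\Phi_n(\pm\rho)\to\rho(\theta\pm\mu_\pm)>0.
$$

Hence, for large $n$, the points $x_n$ stay a fixed distance away from $\pm\rho$. So the intervals $J_n=(J-x_n)/\varepsilon_n$ exhaust $\mathbb R$.

Put $v_n(t)=u_n(x_n+\varepsilon_nt)$. By minimality, for $t\in J_n$,

$$
0\le\frac{\Phi_n(x_n+\varepsilon_nt)-\Phi_n(x_n)}{\varepsilon_n}\le\theta|t|+\int_0^tT(v_n).
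$$

This is (3). By (1) and Lemma 3, there is a profile $v$ with

$$
m\le E(v;\mathbb R)\le\lim_nE(v_n;J_n)=\lim_nF_{\varepsilon_n}(u_n;J).\qquad∎
$$

**Proof of Theorem 1(i) and (ii).** Suppose that $F_{\varepsilon_n}(u_n)\le M$. Pass to a subsequence with $T(u_n)\rightharpoonup u$ in $L^2(I)$. Let $S$ be the set of points of $I$ having no neighbourhood on which $u=1$ a.e. or $u=-1$ a.e.

Any $N$ distinct points of $S$ lie in $N$ disjoint open subintervals of $I$, and Proposition 5 applies on each of them. By superadditivity, $Nm\le\liminf_nF_{\varepsilon_n}(u_n)$. Since $m>0$, the set $S$ is finite, and

$$
m\,\#S\le\liminf_nF_{\varepsilon_n}(u_n).\tag{4}
$$

On $I\setminus S$ the function $u$ is locally constant with values $\pm1$. Thus $u\in BV(I;\{-1,1\})$ and $S(u)=S$.

Because $|u|=1$, weak convergence gives

$$
\int_I|T(u_n)-u|=\int_I\big(1-u\,T(u_n)\big)\to0.
$$

Moreover, for each $\delta>0$,

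$$
\big|\{|u_n-T(u_n)|\ge\delta\}\big|\le\frac{M\varepsilon_n}{\inf_{|z|\ge1+\delta}W(z)}\to0.
$$

Hence $u_n\to u$ in measure.

If $W(z)\ge c_1|z|^p-c_2$, then $|u_n-u|^p\le CW(u_n)$ on $\{|u_n|>K\}$ for suitable constants $C$ and $K$. The integral of $|u_n-u|^p$ over this set is at most $CM\varepsilon_n$. Its integral over the complement tends to zero by bounded convergence. This proves (i).

For (ii), we may assume that the lower limit is finite. Apply the argument above to a subsequence realizing it. Limits in measure are unique, so (4) is the required inequality. ∎

## 5. The upper bound

**Proof of Theorem 1(iii).** Let $u$ jump at $a_1,\dots,a_N$, and let $\sigma_i\in\{-1,1\}$ be its value just to the right of $a_i$. Then $u(x)=c+\sum_i\sigma_i\operatorname{sgn}(x-a_i)$ a.e., for a constant $c$. Take a profile $v$ with $E(v;\mathbb R)=m$, and set

$$
v_i(t)=v(\sigma_it),\qquad g_i(t)=v_i(t)-\sigma_i\operatorname{sgn}t.
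$$

Each $g_i$ is bounded and tends to $0$ at infinity. By (H1), $\alpha g_i^2\le W(v_i)$ for large $|t|$, so $g_i\in L^2(\mathbb R)$. Define

$$
u_\varepsilon(x)=c+\sum_iv_i\Big(\frac{x-a_i}\varepsilon\Big)=u(x)+\sum_ig_i\Big(\frac{x-a_i}\varepsilon\Big).\tag{5}
$$

The first expression shows that $u_\varepsilon\in H^r(I)$. The second shows that $u_\varepsilon\to u$ in $L^2(I)$.

*The seminorm.* If $s>0$, let

$$
f_i(x,y)=\frac{v_i^{(k)}(x)-v_i^{(k)}(y)}{|x-y|^{1/2+s}}\in L^2(\mathbb R^2).
$$

If $s=0$, let $f_i=v_i^{(k)}\in L^2(\mathbb R)$. In both cases $\|f_i\|_{L^2}=[v]_{\mathbb R}$. Let $f_i^\varepsilon$ be $f_i$ translated by $a_i/\varepsilon$ in each variable.

For $i\ne j$ the relative translation diverges, so $\langle f_i^\varepsilon,f_j^\varepsilon\rangle\to0$. This is obvious for compactly supported functions, and follows in general by density. By scaling,

$$
\varepsilon^{2r-1}[u_\varepsilon]_I^2\le\Big\|\sum_if_i^\varepsilon\Big\|_{L^2}^2\longrightarrow N[v]_{\mathbb R}^2.\tag{6}
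$$

*The potential.* Fix $R>0$ and let $B_\varepsilon=\bigcup_i(a_i-R\varepsilon,a_i+R\varepsilon)$. Near $a_i$ we have $u(x)=\sigma_i\operatorname{sgn}(x-a_i)$. So (5) gives $u_\varepsilon(a_i+\varepsilon t)\to v_i(t)$ uniformly for $|t|\le R$, and

$$
\frac1\varepsilon\int_{B_\varepsilon}W(u_\varepsilon)\longrightarrow N\int_{-R}^RW(v).\tag{7}
$$

The functions $u_\varepsilon$ are uniformly bounded. Hence (H2) and the continuity of $W$ give $W(u_\varepsilon)\le C(|u_\varepsilon|-1)^2\le C(u_\varepsilon-u)^2$, with $C$ independent of $\varepsilon$ and $R$. By (5),

$$
\frac1\varepsilon\int_{I\setminus B_\varepsilon}W(u_\varepsilon)\le CN\sum_i\int_{|t|\ge R}g_i^2.\tag{8}
$$

Add (6), (7) and (8). Letting $\varepsilon\to0$ and then $R\to\infty$ gives

$$
\limsup_{\varepsilon\to0}F_\varepsilon(u_\varepsilon)\le N\,E(v;\mathbb R)=Nm.
$$

This completes the proof of Theorem 1. ∎

## 6. Complement: arbitrary wells

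This section proves Theorem 2 and is not needed for Theorem 1.

Sections 3 and 4 used only (H0). In Section 5, (H1) and (H2) served only to obtain $g_i\in L^2$ and (8). Suppose instead that $v$ is a finite-energy profile equal to $\operatorname{sgn}$ outside a bounded interval. Then each $g_i$ has compact support, and the left side of (8) vanishes for large $R$. So (5) gives $u_\varepsilon\to u$ in $L^2(I)$ and $\limsup F_\varepsilon(u_\varepsilon)\le N\,E(v;\mathbb R)$ without either hypothesis. By a diagonal argument, it remains to show that such profiles have energy arbitrarily close to $m$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. We use the standard fact that multiplication by $\chi$ is bounded on $H^r(-2,2)$. It follows from Leibniz's rule, the inclusion $H^1\subset H^s$, and the boundedness of Lipschitz multipliers on $H^s$ [6, Proposition 2.2 and Lemma 5.3].

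**Lemma 6.** *Let $h\in H^r_{\rm loc}(\mathbb R)$ and $A=\sup_{(-2,\infty)}|h|+[h]_{(-2,\infty)}$. Then $[\chi h]_{\mathbb R}\le CA$, where $C$ depends only on $r$ and $\chi$.*

*Proof.* All norms on polynomials of degree at most $k$ are equivalent. So (2) implies, for bounded $J$,

$$
\|h\|_{H^r(J)}\le C_J\Big(\sup_J|h|+[h]_J\Big).\tag{9}
$$

Hence $\|\chi h\|_{H^r(-2,2)}\le CA$. Since $\chi h=0$ on $(-\infty,0)$ and $\chi h=h$ on $(1,\infty)$, this settles the case $s=0$.

Let $s>0$ and $f=(\chi h)^{(k)}$. By symmetry, consider only pairs $x<y$ in the double integral. Pairs lying together in one of the intervals $(-\infty,0)$, $(-2,2)$, $(1,\infty)$ contribute at most $CA^2$.

Every other pair satisfies $x\le1$ and $y\ge0$, and also $x\le-2$ or $y\ge2$. Hence $y-x\ge\max\{1,(1+y)/3\}$. Use $|f(x)-f(y)|^2\le2f(x)^2+2f(y)^2$ and integrate the kernel in the remaining variable. These pairs then contribute at most

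$$
C\int_0^1f^2+C\int_1^\infty\frac{|h^{(k)}(y)|^2}{y^{2s}}\,dy.
$$

The first term is at most $CA^2$. For the second, apply (9) on $(1,2)$ to $h(\ell\,\cdot)$, with $\ell\ge1$. After rescaling, this gives

$$
\ell^{-2s}\int_\ell^{2\ell}|h^{(k)}|^2\le C\big(\ell^{1-2r}A^2+[h]_{(\ell,2\ell)}^2\big).
$$

Sum over $\ell=1,2,4,\dots$. Since $2r>1$ and the intervals are disjoint, the sum is at most $CA^2$. ∎

**Proof of Theorem 2.** Let $v$ be the optimal profile from Corollary 4. For $b>0$ set

$$
v^b(t)=v(t)-\chi(t-b)\big(v(t)-1\big)-\chi(-t-b)\big(v(t)+1\big).
$$

Then $v^b=v$ on $[-b,b]$, and $v^b=\operatorname{sgn}$ for $|t|\ge b+1$.

Apply Lemma 6 to $h(t)=v(b+t)-1$ and to $h(t)=v(-b-t)+1$. In both cases $A\to0$ as $b\to\infty$, because $v$ is a profile and $[v]_{\mathbb R}<\infty$. Thus $[v^b-v]_{\mathbb R}\to0$.

The set $\{b<|t|<b+1\}$ has measure $2$, and on it $|v^b-\operatorname{sgn}|\le|v-\operatorname{sgn}|\to0$ uniformly. By continuity of $W$, it follows that $\int W(v^b)\to\int W(v)$. Therefore $E(v^b;\mathbb R)\to m$, as required. ∎
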